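\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\bW}{\mathbf W}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{\bf Particle systems for mean-field backward stochastic Volterra integral equations: a short proof of the convergence rates}
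\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We give a short proof of the convergence rates of Hao, Hu, and Wen for particle approximations of mean-field backward stochastic Volterra integral equations, including the well-posedness on which they rest. For quadratic generators, one It\^o computation replaces the changes of measure, the reverse H\"older inequality, and the pasting of local solutions. We bound the $p$-th moment of the error by $CN^{-p/4}$, which is optimal and improves the earlier bound $CN^{-1/(2\lambda)}$, $\lambda>1$. For Lipschitz generators, the rate follows from the $L^2$ contraction that constructs the solution. The rate stated earlier in this case is false when $d=3$ and $p<6/5$, and we prove the optimal one there.

\medskip
\noindent{\bf Key words:} backward stochastic Volterra integral equation; propagation of chaos; quadratic generator; optimal rate

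\medskip
\noindent{\bf AMS subject classifications.} 60H20; 60H10; 60K35

\section{Introduction}

Fix $T>0$ and a $d$-dimensional Brownian motion $W$, with its augmented filtration, on a complete probability space $(\Omega,\mathscr F,\PP)$. A backward stochastic Volterra integral equation (BSVIE, for short) extends the backward stochastic differential equation (BSDE) of Pardoux and Peng \cite{PP} by letting the terminal value and the generator depend on the current time. Lin \cite{Lin} and Yong \cite{Yong} developed the Lipschitz theory. Following Kobylanski's work \cite{Kob} on quadratic BSDEs, Wang, Sun, and Yong \cite{WSY} and Fan, Wang, and Yong \cite{FWY} solved quadratic BSVIEs. Shi, Wang, and Yong \cite{SWY} introduced mean-field terms.

Particle approximations of mean-field BSDEs were studied by Buckdahn, Djehiche, Li, and Peng \cite{BDLP} and Lauri\`ere and Tangpi \cite{LT}, and in the quadratic case by Hao, Hu, Tang, and Wen \cite{HHTW}. Recently, Gao, Hu, and Wen \cite{GHW} obtained coupling estimates for BSDEs that are Lipschitz in $Z$ and in its law, and sharp rates in a smooth Markovian setting.

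The Volterra problem was taken up by Hao, Hu, and Wen \cite{HHW}. They consider the equation
\begin{equation}\label{MF}
Y(t)=\psi(t)+\int_t^Tg\big(t,s,Y(s),Z(t,s),\PP_{Y(s)},\PP_{Z(t,s)}\big)ds-\int_t^TZ(t,s)dW(s)
\end{equation}
and the system of particles $i=1,\dots,N$ given by
\begin{equation}\label{PS}
\begin{aligned}
Y^{N,i}(t)={}&\psi^i(t)+\int_t^Tg^i\big(t,s,Y^{N,i}(s),Z^{N,i,i}(t,s),\mu^N(s),\nu^N(t,s)\big)ds\\
&-\sum_{j=1}^N\int_t^TZ^{N,i,j}(t,s)dW^j(s),
\end{aligned}
\end{equation}
where $\mu^N(s)=\frac1N\sum_j\delta_{Y^{N,j}(s)}$ and $\nu^N(t,s)=\frac1N\sum_j\delta_{Z^{N,j,j}(t,s)}$. Here $(W^i,\psi^i,g^i)$ are independent copies of $(W,\psi,g)$. In particular $g^i=g$ if $g$ is deterministic. The superscript on $g$ is left implicit in \cite{HHW}; compare \cite[Section 1.1]{GHW}.

Let $(\bar Y^i,\bar Z^i)$ solve \eqref{MF} with data $(W^i,\psi^i,g^i)$, and put
\[
\cE^{N,i}_p(t)=\E\bigg[|Y^{N,i}(t)-\bar Y^i(t)|^p+\Big(\int_t^T\sum_{j=1}^N|Z^{N,i,j}(t,s)-\delta_{ij}\bar Z^i(t,s)|^2ds\Big)^{p/2}\bigg].
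\]
The main result of \cite{HHW} is a rate for this error, in two cases. If $g$ is quadratic in $z$ and does not involve the law of $Z$, Theorem 4.7 there states that for $p\ge2$ and some $\lambda>1$,
\begin{equation}\label{oldQ}
\esssup_{t\in[0,T]}\cE_p^{N,i}(t)\le CN^{-1/(2\lambda)}.
\end{equation}
If $g$ is Lipschitz, with the measures in the $1$-Wasserstein distance, Theorem 4.2 there states that for $1<p<2$,
\begin{equation}\label{oldL}
\int_0^T\cE_p^{N,i}(t)dt\le C\begin{cases}N^{-(2-p)/2},&d\le3,\\ N^{-\min\{p/d,\,(2-p)/2\}},&d\ge4.\end{cases}
\end{equation}
For \eqref{oldQ}, that paper constructs local solutions and joins them through stochastic Fredholm equations. It then changes the probability for each particle and each $t$, and passes between the probabilities by reverse H\"older inequalities. For \eqref{oldL}, it uses the $L^p$ theory of BSDEs with $p<2$ and an induction over short time intervals.

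We keep two standard devices, the synchronous coupling \cite{Szn,LT} and the reading of a BSVIE as a family of BSDEs \cite{Yong,WSY,HHW}. The rest is simplified as follows.
\begin{enumerate}[(i)]
\item In the quadratic case, one scalar estimate (Lemma \ref{key}) gives both a contraction on the whole interval and the comparison of the particles with their limits. To prove it, we divide by an explicit weight with values in $[1,2]$ and apply It\^o's formula to a high power. The only result we import on BSDEs is Kobylanski's existence theorem for one scalar equation.
\item The resulting rate is $N^{-p/4}$ (Theorem \ref{mainQ}), and it is optimal. It contains \eqref{oldQ} with $\lambda=1$, which answers the question in \cite[Section 6]{HHW}.
\item In the Lipschitz case we work only in $L^2$. The independent copies are an approximate fixed point of the contraction that defines the particles, and the rate follows (Theorem \ref{mainL}). This gives \eqref{oldL} except when $d=3$ and $p<6/5$. In that range \eqref{oldL} is false, and the optimal rate is $N^{-p/3}$ (Remark \ref{exL}).
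\end{enumerate}

Estimates like Lemma \ref{key} are known from the reverse H\"older inequality \cite{Kaz}; see Briand and Confortola \cite{BC}, Ankirchner, Imkeller, and dos Reis \cite{AIR}, and Delbaen and Tang \cite{DT}. Our direct proof borrows from Kobylanski's comparison theorem \cite{Kob} the idea of changing the unknown before taking a high power. It is also close in spirit to the treatment of BMO martingales by Chikvinidze and Mania \cite{CM}. Exponentially weighted norms were used to avoid Fredholm equations in \cite{SWY,FWY}. The paper \cite{HHW} also solves \eqref{MF} for quadratic generators that involve the law of $Z$. That generality enters neither rate, and we do not treat it.

Section \ref{s2} contains the basic estimates. Section \ref{s3} solves \eqref{MF} and \eqref{PS} together, and Section \ref{s4} proves the rates. Two routine facts are checked in Section \ref{s5}.

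\section{Preliminaries}\label{s2}

\subsection{Notation and spaces}

Let $\bW=(W^1,\dots,W^n)$, with $n=1$ for \eqref{MF} and $n=N$ for \eqref{PS}. Adaptedness refers to the augmented filtration $(\mathscr F_s)$ of $\bW$. We write $\E_s=\E[\,\cdot\,|\mathscr F_s]$, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\cW_p$ for the $p$-Wasserstein distance. For a progressive process $b$ on $[t,T]$, set
\[
\|b\|^2_{\cZ[t,T]}=\sup_\tau\Big\|\E_\tau\int_\tau^T|b(s)|^2ds\Big\|_\infty,
\]
where $\tau$ runs over the stopping times with values in $[t,T]$.

The space $\cH^2$ consists of the pairs $(Y,Z)$ such that $Y$ is progressive, $Z$ is jointly measurable and progressive in its second variable, and
\[
\E\int_0^T\Big(|Y(t)|^2+\int_t^T|Z(t,s)|^2ds\Big)dt<\infty.
\]
Such a pair is in $\cH^\infty$ if $Y$ is essentially bounded and $\esssup_t\|Z(t,\cdot)\|_{\cZ[t,T]}<\infty$. These are the solution spaces of \cite{HHW}. As there, a BSVIE is required to hold for almost every $t$.

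\subsection{A stability estimate}

We need the Garsia--Neveu inequality \cite[Chapter VI]{DM}, whose short proof is recalled in Section \ref{s5}. If $a\ge0$ is progressive, $\xi\ge0$, and $q\ge2$, then
\begin{equation}\label{GN}
\E_r\int_r^Ta\,ds\le\E_r\xi\ \text{ for all }r\in[t,T]\quad\Longrightarrow\quad\Big\|\int_t^Ta\,ds\Big\|_q\le q\|\xi\|_q.
\end{equation}

\begin{lemma}\label{key}
Let $U$ be a bounded, continuous, adapted real process with
\[
U(r)=\int_r^Tf(s)ds-\int_r^TV(s)d\bW(s),\qquad r\in[t,T],
\]
where $f,V$ are progressive and $\E\int_t^T|V|^2ds<\infty$. Let $b,h\ge0$ be progressive, with $h$ bounded and $\|b\|^2_{\cZ[t,T]}\le B$. Let $p\ge1+9e^{2B}$.
\begin{enumerate}[(i)]
\item If $f\le b|V|+h$, then $(U(r)^+)^p\le(2e^T)^p\,\E_r\int_r^Th^pds$ for $r\in[t,T]$.
\item If $|f|\le b|V|+h$ and $h$ is deterministic, then $|U(r)|\le\int_r^Th\,ds$ for $r\in[t,T]$.
\item If $|f|\le b|V|+h$, then $\E\big(\int_t^T|V|^2ds\big)^{p/2}\le C\big(\E\int_t^Th^{2p}ds\big)^{1/2}$, with $C=C(p,B,T)$.
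\end{enumerate}
\end{lemma}

\begin{proof}
(i) The process $A(s)=\E_s\int_s^Tb^2du$ takes values in $[0,B]$. By martingale representation, $dA=-b^2ds+\zeta\,d\bW$ for some $\zeta$. Put
\[
w=2-e^{-2A}\in[1,2],\qquad k=(b^2+|\zeta|^2)^{1/2},\qquad\sigma=2e^{-2A}\zeta.
\]
It\^o's formula gives $dw=-2e^{-2A}k^2ds+\sigma\,d\bW$. Let $D=U/w$ and write $dD=\varrho\,ds+\eta\,d\bW$. The product rule for $U=wD$ gives
\[
V=w\eta+D\sigma,\qquad w\varrho=2e^{-2A}k^2D-\sigma\cdot\eta-f.
\]
On $\{D>0\}$ we have $f\le wb|\eta|+b|\sigma|D+h$. Since $b|\sigma|\le e^{-2A}k^2$ and $b+|\sigma|\le3k$, it follows that on this set
\[
\varrho\ge\tfrac12e^{-2B}k^2D-3k|\eta|-h.
\]
The choice of $p$ lets us complete the square:
\[
D\varrho+\tfrac{p-1}2|\eta|^2\ge\tfrac12\big(e^{-B}kD-3e^B|\eta|\big)^2-Dh\ge-Dh.
\]
Hence the drift of $(D^+)^p$ is
\[
p(D^+)^{p-2}\big(D\varrho+\tfrac{p-1}2|\eta|^2\big)\ge-p(D^+)^{p-1}h\ge-p(D^+)^p-h^p.
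\]
Thus $e^{pr}(D(r)^+)^p+\int_t^re^{ps}h^pds$ is a bounded local submartingale, and so a submartingale. As $D(T)=0$ and $U^+\le2D^+$, this proves (i).

(ii) Apply (i) to the processes $\pm U(r)-\int_r^Th\,ds$. Their generators satisfy $\pm f-h\le b|V|$, so their positive parts vanish.

(iii) Put $U^*=\sup_r|U(r)|$ and $H=(\E\int_t^Th^{2p}ds)^{1/(2p)}$. By (i) for $\pm U$, we have $|U(r)|^p\le C\E_r\int_t^Th^pds$. Doob's $L^2$ inequality then gives $\|U^*\|_{2p}\le CH$. It\^o's formula for $U^2$ and the bound $2Uf\le\frac12|V|^2+2U^2b^2+2|U|h$ yield
\[
\E_r\int_r^T|V|^2ds\le4\,\E_r\Big[(U^*)^2\int_t^Tb^2ds+U^*\int_t^Th\,ds\Big].
\]
By \eqref{GN}, $\|\int_t^Tb^2ds\|_p\le pB$. By \eqref{GN} again and H\"older's inequality,
\[
\Big\|\int_t^T|V|^2ds\Big\|_{p/2}\le2p\Big(pB\|U^*\|_{2p}^2+\|U^*\|_p\Big\|\int_t^Th\,ds\Big\|_p\Big)\le CH^2.\qedhere
\]
\end{proof}

\subsection{Empirical measures}

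The next lemma collects standard facts on independent samples; see \cite{BL} for the one-dimensional theory. Part (i) is used in the quadratic case and part (ii) in the Lipschitz case.

\begin{lemma}\label{emp}
Let $\xi_1,\dots,\xi_N$ be independent with common law $\rho$, and let $\rho_N=\frac1N\sum_j\delta_{\xi_j}$.
\begin{enumerate}[(i)]
\item If $\rho$ is carried by $[-M,M]$ and $p\ge2$, then $\E\cW_2^p(\rho_N,\rho)\le C_pM^pN^{-p/4}$.
\item If $\rho\in\mathcal P_2(\R^d)$, $0<\alpha<\frac12$ and $\alpha\le\frac1d$, then $\E\cW_1^2(\rho_N,\rho)\le C_{\alpha,d}N^{-2\alpha}\E|\xi_1|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In terms of the distribution functions $F_N$ and $F$,
\[
\cW_2^2(\rho_N,\rho)\le2M\cW_1(\rho_N,\rho)=2M\int_{-M}^M|F_N(x)-F(x)|dx.
\]
Hoeffding's inequality $\PP(|F_N(x)-F(x)|>u)\le2e^{-2Nu^2}$ gives $\|F_N(x)-F(x)\|_{p/2}\le C_pN^{-1/2}$. Now use Minkowski's inequality.

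(ii) For $q\in(\frac32,2)$, Fournier and Guillin \cite[Theorem 1]{FG} prove that
\[
\E\cW_1(\rho_N,\rho)\le C_{q,d}\|\xi_1\|_q\big(r_N+N^{-(q-1)/q}\big),
\]
where $r_N$ is $N^{-1/2}$ for $d=1$, $N^{-1/2}\log(1+N)$ for $d=2$, and $N^{-1/d}$ for $d\ge3$. Taking $q$ close to $2$, we get $\E\cW_1(\rho_N,\rho)\le CN^{-\alpha}\|\xi_1\|_2$. Replacing $\xi_j$ by an independent copy $\xi_j'$ changes $\cW_1(\rho_N,\rho)$ by at most $|\xi_j-\xi_j'|/N$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} therefore gives
\[
\operatorname{Var}\cW_1(\rho_N,\rho)\le\frac12\sum_{j=1}^N\frac{\E|\xi_j-\xi_j'|^2}{N^2}\le\frac{\E|\xi_1|^2}N.
\]
Adding the squared mean proves (ii).
\end{proof}

\section{Global Solvability}\label{s3}

For a family $x=(x^1,\dots,x^n)$ of random vectors, put $\cL[x]=\PP_{x^1}$ in the case of \eqref{MF}, and $\cL[x]=\frac1N\sum_j\delta_{x^j}$ in the case of \eqref{PS}. In both cases,
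\begin{equation}\label{L}
\E\cW_2^2(\cL[x],\cL[\hat x])\le\frac1n\sum_j\E|x^j-\hat x^j|^2,\qquad
\cW_2(\cL[x],\cL[\hat x])\le\max_j\|x^j-\hat x^j\|_\infty.
\end{equation}
With $Z^i=(Z^{i,1},\dots,Z^{i,n})$, both equations take the form
\begin{equation}\label{sys}
Y^i(t)=\psi^i(t)+\int_t^TG^i(t,s)ds-\int_t^TZ^i(t,s)d\bW(s),\qquad1\le i\le n,
\end{equation}
where $G^i=G^i[Y,Z]$ and
\[
G^i[y,z](t,s)=g^i\big(t,s,y^i(s),z^{i,i}(t,s),\cL[y(s)],\cL[(z^{j,j}(t,s))_j]\big).
\]
To an equation of the form \eqref{sys} we attach the continuous adapted process $\cY^i(t,r)=Y^i(t)-\int_t^rG^i(t,s)ds+\int_t^rZ^i(t,s)d\bW(s)$. It satisfies $\cY^i(t,t)=Y^i(t)$ and
\begin{equation}\label{par}
\cY^i(t,r)=\psi^i(t)+\int_r^TG^i(t,s)ds-\int_r^TZ^i(t,s)d\bW(s),\qquad r\in[t,T].
\end{equation}

Throughout, $\psi$ and $g$ are real-valued and jointly measurable, $\psi(t)$ is $\mathscr F_T$-measurable, and $g$ is progressive in $s$. The arguments of $g$ are $0\le t\le s\le T$ and $(y,z,\mu,\nu)\in\R\times\R^d\times\mathcal P_2(\R)\times\mathcal P_2(\R^d)$. The processes constructed below for each $t$ have jointly measurable versions; see Section \ref{s5}.

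\subsection{Linear growth case}

\begin{assumption}\label{A1}
We have $\E\int_0^T\big(|\psi(t)|^2+\int_t^T|g(t,s,0,0,\delta_0,\delta_0)|^2ds\big)dt<\infty$, and for some $L>0$,
\begin{equation}\label{lip}
|g(t,s,y,z,\mu,\nu)-g(t,s,\hat y,\hat z,\hat\mu,\hat\nu)|\le L\big(|y-\hat y|+|z-\hat z|+\cW_2(\mu,\hat\mu)+\cW_2(\nu,\hat\nu)\big).
\end{equation}
\end{assumption}

For $(y,z)\in\cH^2$, martingale representation gives a unique $(Y,Z)=\Gamma(y,z)\in\cH^2$ that satisfies \eqref{sys} with $G^i=G^i[y,z]$. Put $\kappa=32L^2(1+T)$ and give $\cH^2$ the norm
\[
\|(Y,Z)\|_*^2=\frac1n\sum_i\E\int_0^T\Big(e^{\kappa t}|Y^i(t)|^2+\int_t^Te^{\kappa s}|Z^i(t,s)|^2ds\Big)dt.
\]

\begin{proposition}\label{wpL}
Under Assumption \ref{A1}, $\Gamma$ is $\frac12$-Lipschitz for $\|\cdot\|_*$. Hence \eqref{MF} and \eqref{PS} have unique solutions in $\cH^2$.
\end{proposition}

\begin{proof}
Suppose that $(Y,Z)\in\cH^2$ satisfies \eqref{sys} with zero free terms and square-integrable generators $f^i$. Apply It\^o's formula to $e^{\kappa r}|\cY^i(t,r)|^2$, use $2\cY^if^i\le\kappa|\cY^i|^2+|f^i|^2/\kappa$, and integrate in $t$. This gives
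\begin{equation}\label{energy}
\|(Y,Z)\|_*^2\le\frac1{\kappa n}\sum_i\E\int_0^T\!\!\int_t^Te^{\kappa s}|f^i(t,s)|^2ds\,dt.
\end{equation}
For $\Gamma(y,z)-\Gamma(\hat y,\hat z)$ we have $f^i=G^i[y,z]-G^i[\hat y,\hat z]$. By \eqref{lip} and \eqref{L},
\[
\sum_i\E|f^i(t,s)|^2\le8L^2\sum_i\E\big(|y^i(s)-\hat y^i(s)|^2+|z^i(t,s)-\hat z^i(t,s)|^2\big).
\]
The right side of \eqref{energy} is then at most $\frac14\|(y-\hat y,z-\hat z)\|_*^2$.
\end{proof}

\subsection{Quadratic growth case}

\begin{assumption}\label{A2}
The generator does not depend on $\nu$. There are constants $\beta,\beta_0,\gamma,K>0$, a nondecreasing function $\phi\ge0$, and a process $\ell(t,s)\ge0$, progressive in $s$, such that
\begin{enumerate}[(i)]
\item $|g(t,s,y,z,\mu)|\le\frac\gamma2|z|^2+\ell(t,s)+\beta|y|+\beta_0\cW_2(\mu,\delta_0)$;
\item whenever $|y|$, $|\hat y|$, $\cW_2(\mu,\delta_0)$ and $\cW_2(\hat\mu,\delta_0)$ are at most $m$,
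\[
|g(t,s,y,z,\mu)-g(t,s,\hat y,\hat z,\hat\mu)|\le\phi(m)(1+|z|+|\hat z|)|z-\hat z|+\beta|y-\hat y|+\beta_0\cW_2(\mu,\hat\mu);
\]
\item $|\psi(t)|+\int_t^T\ell(t,s)ds\le K$ almost surely, for almost every $t$.
\end{enumerate}
\end{assumption}

The hypotheses of \cite[Theorem 4.7]{HHW} imply Assumption \ref{A2}. There $|\psi|\le K_1$ and $\int_t^T\ell^2ds\le K_2$, so one can take $K=K_1+\sqrt{TK_2}$. We set
\[
\bar\beta=\beta+\beta_0,\qquad M=Ke^{\bar\beta T},\qquad R=\gamma^{-2}e^{4\gamma M}.
\]

We use Kobylanski's existence theorem \cite[Theorem 2.3]{Kob} in the following form. Let $\xi$ be bounded and $\mathscr F_T$-measurable. Let $F(s,z)$ be progressive, continuous in $z$, and bounded in absolute value by $C(1+|z|^2)$. Then the scalar BSDE
\begin{equation}\label{bsde}
\cY(r)=\xi+\int_r^TF(s,Z(s))ds-\int_r^TZ(s)d\bW(s),\qquad r\in[t,T],
\end{equation}
has a \emph{bounded solution}, meaning that $\cY$ is bounded and $\E\int_t^T|Z|^2ds<\infty$. The next lemma adds the usual a priori bounds.

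\begin{lemma}\label{scalar}
Let $F$ and $a\ge0$ be progressive. Suppose that, for constants $c$ and $m$,
\[
|F(s,z)|\le a(s)+\tfrac\gamma2|z|^2,\quad|F(s,z)-F(s,\hat z)|\le c(1+|z|+|\hat z|)|z-\hat z|,\quad|\xi|+\int_t^Ta\,ds\le m.
\]
Then \eqref{bsde} has a unique bounded solution. It satisfies $|\cY|\le m$ and $\|Z\|^2_{\cZ[t,T]}\le\gamma^{-2}e^{4\gamma m}$.
\end{lemma}

\begin{proof}
For existence, apply Kobylanski's theorem to the generator $F(s,z)-F(s,0)$ and the terminal value $\xi+\int_t^TF(s,0)ds$. Then subtract $\int_t^rF(s,0)ds$ from the solution.

For any bounded solution and either sign, the bounded process $X(r)=\exp\{2\gamma(\pm\cY(r)+\int_t^ra\,ds)\}$ has drift at least $\gamma^2X|Z|^2$. Hence, for every stopping time $\tau$ with values in $[t,T]$,
\[
X(\tau)+\gamma^2\E_\tau\int_\tau^TX|Z|^2ds\le\E_\tau X(T)\le e^{2\gamma m}.
\]
This gives $|\cY|\le m$. Then $X\ge e^{-2\gamma m}$, and the bound on $Z$ follows. Uniqueness follows from Lemma \ref{key}(ii) with $b=c(1+|Z|+|\hat Z|)$ and $h=0$.
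\end{proof}

\begin{proposition}\label{wpQ}
Under Assumption \ref{A2}, equations \eqref{MF} and \eqref{PS} have unique solutions in $\cH^\infty$. For every $i$ and almost every $t$,
\begin{equation}\label{bounds}
\sup_{r\in[t,T]}|\cY^i(t,r)|\le M,\qquad\|Z^i(t,\cdot)\|^2_{\cZ[t,T]}\le R.
\end{equation}
\end{proposition}

\begin{proof}
For a bounded progressive $\R^n$-valued process $y$, write $[y](s)=\max_j\|y^j(s)\|_\infty$. Fix $i$ and $t$, and apply Lemma \ref{scalar} to
\[
\xi=\psi^i(t),\qquad F(s,z^1,\dots,z^n)=g^i\big(t,s,y^i(s),z^i,\cL[y(s)]\big).
\]
By \eqref{L}, its hypotheses hold with $m=K+\bar\beta\int_t^T[y]ds$. Denote the solution by $(\cY^i(t,\cdot),Z^i(t,\cdot))$, and define a bounded process $\Phi y$ by $(\Phi y)^i(t)=\cY^i(t,t)$.

For a second input $\hat y$, Lemma \ref{key}(ii) applies to the difference of the two solutions. Here $h=\bar\beta[y-\hat y]$, and $b$ is a constant multiple of $1+|Z^i(t,\cdot)|+|\hat Z^i(t,\cdot)|$. The conclusion does not involve $b$:
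\[
[\Phi y-\Phi\hat y](t)\le\bar\beta\int_t^T[y-\hat y](s)ds.
\]
So $\Phi$ is $\frac12$-Lipschitz on the space of all bounded progressive processes, for the norm $\esssup_te^{2\bar\beta t}[y](t)$. Its fixed point $Y$, with the associated $Z$, is a solution in $\cH^\infty$.

Conversely, let $(Y,Z)$ be any solution in $\cH^\infty$. The process $\cY^i(t,r)=\E_r[\psi^i(t)+\int_r^TG^i(t,s)ds]$ in \eqref{par} is bounded, by Assumption \ref{A2}(i) and (iii). The uniqueness in Lemma \ref{scalar} shows that $Y=\Phi Y$ and that $Y$ determines $Z$.

Finally, $[Y](t)\le K+\bar\beta\int_t^T[Y]ds$. By Gronwall's inequality the right side is at most $M$, so Lemma \ref{scalar} gives \eqref{bounds}.
\end{proof}

\section{Particle Systems}\label{s4}

The pairs $(\bar Y^i,\bar Z^i)$ are independent and identically distributed. Let $\bar\mu(s)$ and $\bar\nu(t,s)$ be the laws of $\bar Y^1(s)$ and $\bar Z^1(t,s)$, and put
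\[
\tilde\mu^N(s)=\frac1N\sum_j\delta_{\bar Y^j(s)},\qquad\tilde\nu^N(t,s)=\frac1N\sum_j\delta_{\bar Z^j(t,s)}.
\]
By Jensen's inequality,
\begin{equation}\label{jensen}
\cE^{N,i}_p(t)\le2\,\cE^{N,i}_q(t)^{p/q},\qquad1\le p\le q.
\end{equation}

\subsection{Linear growth case}

\begin{theorem}\label{mainL}
Let Assumption \ref{A1} hold with $\cW_1$ in place of $\cW_2$ in \eqref{lip}. Let $0<\alpha<\frac12$ and $\alpha\le\frac1d$. Then, for $1\le p\le2$ and all $i\le N$,
\[
\int_0^T\cE^{N,i}_p(t)dt\le CN^{-\alpha p}.
\]
The constant depends only on $L,T,d,\alpha$ and the $\cH^2$ norm of the solution of \eqref{MF}.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the contraction for \eqref{PS}, and let $X^N$ be its fixed point. Put $\bar X=(\bar Y^i,\delta_{ij}\bar Z^i)_{i,j}$. By Proposition \ref{wpL} and the triangle inequality,
\[
\|X^N-\bar X\|_*\le2\|\Gamma\bar X-\bar X\|_*.
\]
The pair $\Gamma\bar X-\bar X$ satisfies \eqref{sys} with zero free terms and with generators
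\[
|f^i(t,s)|\le L\cW_1\big(\tilde\mu^N(s),\bar\mu(s)\big)+L\cW_1\big(\tilde\nu^N(t,s),\bar\nu(t,s)\big).
\]
So \eqref{energy} and Lemma \ref{emp}(ii) give
\[
\frac1N\sum_i\int_0^T\cE_2^{N,i}(t)dt\le\|X^N-\bar X\|_*^2\le CN^{-2\alpha}\,\E\int_0^T\!\!\int_t^T\big(|\bar Y^1(s)|^2+|\bar Z^1(t,s)|^2\big)ds\,dt.
\]
By uniqueness, permuting the Brownian motions permutes the particles, so the $N$ terms on the left are equal. This is the case $p=2$. The other cases follow from \eqref{jensen} and H\"older's inequality in $t$.
\end{proof}

For $1<p<2$, the choice $\alpha=\min\{\frac1d,\frac{2-p}{2p}\}$ gives the rate $N^{-\min\{p/d,(2-p)/2\}}$. This is \eqref{oldL}, unless $d=3$ and $p<6/5$.

\begin{remark}\label{exL}
For $d\ge3$, Theorem \ref{mainL} gives the rate $N^{-p/d}$, and this is optimal. Take $c>0$ and
\[
\psi(t)=c\int_t^TW(s)\cdot dW(s),\qquad g(t,s,y,z,\mu,\nu)=\cW_1(\nu,\PP_{cW(s)}).
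\]
The hypotheses hold with $L=1$, and $\bar Y^i=0$, $\bar Z^i(t,s)=cW^i(s)$. The density of $cW(s)$ is at most $(2\pi c^2s)^{-d/2}$. So there is $\theta=\theta(d)>0$ such that any $N$ balls of radius $2\theta c\sqrt s\,N^{-1/d}$ carry at most half of its mass. As $\nu^N(t,s)$ has at most $N$ atoms,
\[
\E Y^{N,i}(t)=\E\int_t^T\cW_1\big(\nu^N(t,s),\PP_{cW(s)}\big)ds\ge\theta cN^{-1/d}\int_t^T\sqrt s\,ds.
\]
Thus $\int_0^T\cE^{N,i}_p(t)dt$ is at least a positive multiple of $c^pN^{-p/d}$. For $d=3$ and $p<6/5$ we have $p/3<(2-p)/2$, so \eqref{oldL} fails. Letting $c\to\infty$ also shows that the constant must depend on the size of the data, and not only on $L$ and $p$ as stated in \cite{HHW}.
\end{remark}

\subsection{Quadratic growth case}

\begin{theorem}\label{mainQ}
Under Assumption \ref{A2}, for every $p\ge1$ there is $C=C(p,T,K,\beta,\beta_0,\gamma,\phi)$ such that, for all $i\le N$,
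\[
\esssup_{t\in[0,T]}\cE^{N,i}_p(t)\le CN^{-p/4}.
\]
In particular, \eqref{oldQ} holds for all $p\ge2$ and all $\lambda\ge1$.
\end{theorem}

\begin{proof}
Let $B=3\phi(M)^2(T+2R)$. By \eqref{jensen}, it is enough to treat $p\ge1+9e^{2B}$. Define the bounded processes
\[
\Delta(s)=\max_j|Y^{N,j}(s)-\bar Y^j(s)|,\qquad\varepsilon(s)=\cW_2\big(\tilde\mu^N(s),\bar\mu(s)\big),\qquad h=\bar\beta(\Delta+\varepsilon).
\]
The triangle inequality gives $\cW_2(\mu^N,\bar\mu)\le\Delta+\varepsilon$.

Fix $i$ and $t$. Let $\cY^{N,i}$ and $\bar\cY^i$ be the processes \eqref{par} for the particle and for its limit. Both obey \eqref{bounds} in the filtration of $(W^1,\dots,W^N)$. For the limit, this is because $\bar\cY^i(t,\cdot)$ remains a bounded solution of its BSDE in that filtration, so Lemma \ref{scalar} applies. Put
\[
U=\cY^{N,i}(t,\cdot)-\bar\cY^i(t,\cdot),\qquad V=\big(Z^{N,i,j}(t,\cdot)-\delta_{ij}\bar Z^i(t,\cdot)\big)_{j\le N}.
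\]
Then $U(T)=0$. By Assumption \ref{A2}(ii), the generator $f$ of $U$ satisfies
\[
|f|\le b|V|+h,\qquad b=\phi(M)\big(1+|Z^{N,i,i}(t,\cdot)|+|\bar Z^i(t,\cdot)|\big),\qquad\|b\|^2_{\cZ[t,T]}\le B.
\]

Apply Lemma \ref{key}(i) to $\pm U$ at $r=t$. Since $h$ does not depend on $i$, we obtain $\Delta(t)^p\le C\E_t\int_t^Th^pds$. By Lemma \ref{emp}(i),
\[
\E\Delta(t)^p\le C\int_t^T\E\Delta(s)^pds+CN^{-p/4}.
\]
Gronwall's inequality gives $\E\Delta(t)^p\le CN^{-p/4}$ for almost every $t$, which is the estimate for $Y$. The same bounds with $2p$ in place of $p$ give $\E\int_0^Th^{2p}ds\le CN^{-p/2}$. Lemma \ref{key}(iii) now yields $\E(\int_t^T|V|^2ds)^{p/2}\le CN^{-p/4}$, which is the estimate for $Z$.
\end{proof}

\begin{remark}\label{exQ}
The rate $N^{-p/4}$ is optimal for every $p\ge1$. We adapt the classical two-point example for empirical measures \cite{BL}. Let $W_1$ be the first coordinate of $W$, and take
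\[
\psi(t)=\mathbf 1_{\{W_1(t)>0\}},\qquad g(t,s,y,z,\mu)=\cW_2(\mu,\rho),\qquad\rho=\tfrac12(\delta_0+\delta_1).
\]
Assumption \ref{A2} holds, and $\bar Y^i=\psi^i$, $\bar Z^i=0$. Conditioning in \eqref{PS} gives
\[
Y^{N,i}(t)=\psi^i(t)+\Delta(t),\qquad\Delta(t)=\E_t\int_t^T\cW_2(\mu^N(s),\rho)ds.
\]
Hence $u=\E\Delta$ is nonincreasing, and $\cW_2(\mu^N,\rho)\ge\varepsilon-\Delta$. For $s>0$ we have $\E\varepsilon(s)=e_N:=\E|S_N/N-\frac12|^{1/2}$, where $S_N$ is binomial with parameters $N$ and $\frac12$. By the central limit theorem, $e_N\ge cN^{-1/4}$ for some $c>0$. Thus $u(t)\ge(T-t)(e_N-u(t))$, and
\[
\cE_p^{N,i}(t)\ge u(t)^p\ge\Big(\frac{c\,(T-t)}{1+T-t}\Big)^pN^{-p/4}.
\]
\end{remark}

\section{Appendix}\label{s5}

\subsection{Proof of \eqref{GN}}

For $m>0$, put $I(r)=m\wedge\int_t^ra\,ds$. Then $\E_r[I(T)-I(r)]\le\E_r\xi$. Since $I$ is adapted and absolutely continuous, Fubini's theorem and H\"older's inequality give
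\[
\E I(T)^q=q\,\E\int_t^T\big(I(T)-I(r)\big)\,d\big(I(r)^{q-1}\big)\le q\,\E\big[\xi I(T)^{q-1}\big]\le q\|\xi\|_q\|I(T)\|_q^{q-1}.
\]
So $\|I(T)\|_q\le q\|\xi\|_q$. Let $m\to\infty$.

\subsection{Measurability in the parameter}

Let $\mathbb H$ be the separable Hilbert space of square-integrable progressive $\R^{nd}$-valued processes on $[0,T]$. Extend all generators by zero to $s<t$, and set the data to zero on the null set of exceptional $t$. We first check that $t\mapsto Z^i(t,\cdot)\in\mathbb H$ is Borel in both constructions of Section \ref{s3}.

For $\Gamma$, this holds because martingale representation is a bounded linear map from $L^2(\mathscr F_T)$ to $\mathbb H$. For $\Phi$, write $F_t$ for the generator with parameter $t$. Consider the set of $(t,v,Z)\in[0,T]\times\R\times\mathbb H$ such that
\[
\|Z\|_{\cZ[0,T]}<\infty,\qquad\E\Big|\psi^i(t)+\int_0^TF_t(s,Z(s))ds-\int_0^TZ\,d\bW-v\Big|=0.
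\]
This set is Borel, because the norm is lower semicontinuous on $\mathbb H$, and the expectation is measurable in $t$ and continuous in $(v,Z)$. For fixed $t$, its points correspond to the bounded solutions of the BSDE on $[0,T]$, with $v$ as the initial value. By Lemma \ref{scalar} there is exactly one. A map between Polish spaces with a Borel graph is Borel \cite[Theorem 14.12]{Kec}, which proves the claim.

In both cases $Z^i$ belongs to $L^2([0,T];\mathbb H)$. It therefore has a jointly measurable version that is progressive in $s$. The optional projection of $t\mapsto\psi^i(t)+\int_t^TG^i(t,s)ds$ is then a progressive version of $Y^i$.

\section{Conclusions}

In each case, the estimate that solves the particle system also compares it with its limit. For Lipschitz generators this is the energy inequality \eqref{energy}, and for quadratic generators it is Lemma \ref{key}. The quadratic term forces us to work with high moments. This costs nothing in the rate, because Lemma \ref{emp}(i) bounds the sampling error by a multiple of $N^{-1/4}$ in every $L^p$ norm. That bound is what removes the exponent $\lambda$ from \eqref{oldQ}.

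\begin{thebibliography}{99}\small

\bibitem{AIR} S. Ankirchner, P. Imkeller, and G. dos Reis, Pricing and hedging of derivatives based on non-tradable underlyings, \emph{Math. Finance} 20 (2010), 289--312.

\bibitem{BL} S. Bobkov and M. Ledoux, One-dimensional empirical measures, order statistics, and Kantorovich transport distances, \emph{Mem. Amer. Math. Soc.} 261 (2019), no. 1259.

\bibitem{BLM} S. Boucheron, G. Lugosi, and P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{BC} P. Briand and F. Confortola, BSDEs with stochastic Lipschitz condition and quadratic PDEs in Hilbert spaces, \emph{Stochastic Process. Appl.} 118 (2008), 818--838.

\bibitem{BDLP} R. Buckdahn, B. Djehiche, J. Li, and S. Peng, Mean-field backward stochastic differential equations: a limit approach, \emph{Ann. Probab.} 37 (2009), 1524--1565.

\bibitem{CM} B. Chikvinidze and M. Mania, New proofs of some results on BMO martingales using BSDEs, arXiv:1205.1249.

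\bibitem{DT} F. Delbaen and S. Tang, Harmonic analysis of stochastic equations and backward stochastic differential equations, \emph{Probab. Theory Related Fields} 146 (2010), 291--336.

\bibitem{DM} C. Dellacherie and P.-A. Meyer, \emph{Probabilities and Potential B}, North-Holland, 1982.

\bibitem{FWY} S. Fan, T. Wang, and J. Yong, Multi-dimensional super-linear backward stochastic Volterra integral equations, arXiv:2211.04078.

\bibitem{FG} N. Fournier and A. Guillin, On the rate of convergence in Wasserstein distance of the empirical measure, \emph{Probab. Theory Related Fields} 162 (2015), 707--738.

\bibitem{GHW} S. Gao, Y. Hu, and J. Wen, Sharp propagation of chaos for mean-field backward stochastic differential equations, arXiv:2609.15798.

\bibitem{HHTW} T. Hao, Y. Hu, S. Tang, and J. Wen, Mean-field backward stochastic differential equations and nonlocal PDEs with quadratic growth, arXiv:2211.05676.

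\bibitem{HHW} T. Hao, Y. Hu, and J. Wen, Mean-field backward stochastic Volterra integral equations: well-posedness and related particle systems, arXiv:2511.07173.

\bibitem{Kaz} N. Kazamaki, \emph{Continuous Exponential Martingales and BMO}, Lecture Notes in Math. 1579, Springer, 1994.

\bibitem{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Kob} M. Kobylanski, Backward stochastic differential equations and partial differential equations with quadratic growth, \emph{Ann. Probab.} 28 (2000), 558--602.

\bibitem{LT} M. Lauri\`ere and L. Tangpi, Backward propagation of chaos, \emph{Electron. J. Probab.} 27 (2022); arXiv:1911.06835.

\bibitem{Lin} J. Lin, Adapted solution of a backward stochastic nonlinear Volterra integral equation, \emph{Stochastic Anal. Appl.} 20 (2002), 165--183.

\bibitem{PP} E. Pardoux and S. Peng, Adapted solution of a backward stochastic differential equation, \emph{Systems Control Lett.} 14 (1990), 55--61.

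\bibitem{SWY} Y. Shi, T. Wang, and J. Yong, Mean-field backward stochastic Volterra integral equations, \emph{Discrete Contin. Dyn. Syst. Ser. B} 18 (2013), 1929--1967.

\bibitem{Szn} A.-S. Sznitman, Topics in propagation of chaos, in Lecture Notes in Math. 1464, Springer, 1991, 165--251.

\bibitem{WSY} H. Wang, J. Sun, and J. Yong, Recursive utility processes, dynamic risk measures and quadratic backward stochastic Volterra integral equations, \emph{Appl. Math. Optim.} 84 (2021), 145--190.

\bibitem{Yong} J. Yong, Well-posedness and regularity of backward stochastic Volterra integral equations, \emph{Probab. Theory Related Fields} 142 (2008), 21--77.

\end{thebibliography}

\end{document}
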